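\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}
\title{The exact weak error of the regularized Dean--Kawasaki equation with truncated noise}
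\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the order of the weak error between $N$ Brownian particles and the positivity preserving Dean--Kawasaki equation of Djurdjevac, Kremp and Perkowski, in the worst case over initial configurations. If the noise is truncated at frequency $M$ and the square root is regularized below $\delta$, the order is $N^{-1}(M^{-2}+\delta/\log(1/\delta))$. The best choice of parameters gives $N^{-1}(N\log N)^{-2/(d+2)}$. The estimate is uniform in time and remains sharp, after rescaling, up to the scale of large deviations. On bounded time intervals the upper bound also holds with a smooth mean-field drift. The rate cannot be improved by mollifying the noise differently, nor by dropping the coercivity condition and keeping the exact square root.
\end{abstract}

\section{Introduction}

The Dean--Kawasaki (DK) equation \cite{Dean,Kawasaki} describes the empirical measure $\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}$ of diffusing particles. For independent Brownian motions on $\T^d=\R^d/\mathbb Z^d$ it reads
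\[
\partial_t\mu^N=\frac12\Delta\mu^N+\frac1{\sqrt N}\nabla\cdot(\sqrt{\mu^N}\xi),
\]
with a space-time white noise $\xi$. Its only martingale solutions are the empirical measures themselves \cite{KLR}, so a model for a particle \emph{density} requires a regularization. Djurdjevac, Kremp and Perkowski \cite{DKP} proposed the It\^o equation
\begin{equation}\label{eq:DKP}
du_t=\frac12\Delta u_t\,dt+\frac1{\sqrt N}\nabla\cdot(f(u_t)\,dW_t),
\end{equation}
in which $W$ contains the Fourier modes up to $M$, and $f$ is a Lipschitz function that equals the square root on $[\delta,\infty)$. Under a coercivity condition of the form $M^d\lesssim N\delta$ they showed that \eqref{eq:DKP} has a unique solution, which is a probability density at all times. For $M^{-2}=\delta\simeq N^{-2/(d+2)}$, smooth $\varphi$ and arbitrary initial positions they proved
\begin{equation}\label{eq:old}
\big|\E[e^{\langle u_t,\varphi\rangle}]-\E[e^{\langle\mu^N_t,\varphi\rangle}]\big|\lesssim_\varphi N^{-1-\frac2{d+2}}(t+\log N).
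\end{equation}
They point to the coercivity condition as the main obstacle to a better rate.

This leaves open how large the error of \eqref{eq:DKP} really is, and whether a solution theory beyond the coercive regime would reduce it. We answer both questions. For all admissible $M$ and $\delta$, all initial positions and all $1\le|\theta|\le N$ we show that
\begin{equation}\label{eq:new}
\sup_{t\ge0}\big|\log\E[e^{\theta\langle u_t,\varphi\rangle}]-\log\E[e^{\theta\langle\mu^N_t,\varphi\rangle}]\big|\lesssim_\varphi\frac{\theta^2}N\Big(\frac1{M^2}+\frac{\delta}{\log(1/\delta)}\Big),
\end{equation}
and we prove matching lower bounds. The value $\theta=1$ corresponds to \eqref{eq:old}, $\theta=\sqrt N$ to the central limit theorem, and $\theta=N$ to large deviations. After optimizing $M$ and $\delta$, the factor $t+\log N$ in \eqref{eq:old} is replaced by $(\log N)^{-2/(d+2)}$, and no further improvement is possible. This rate also bounds from below the worst-case error of any nonnegative solutions with $f(x)=\sqrt x$ and arbitrary $M$. The obstacle is therefore positivity itself, and it cannot be removed by a better solution theory.

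The proof of \eqref{eq:old} controls the frequencies of $f(u)$ above $M$ by the Fisher information of $u$. Our main observation is that almost all of the Fisher information comes from two sources which contribute little to these frequencies. One is the heat flow of the initial condition. The other is an Ornstein--Uhlenbeck field which does not depend on $u$ and has no frequencies above $M$. We subtract both and estimate the remainder by an entropy balance in which the leading terms cancel exactly. For the lower bounds we use two configurations: a cluster which the noise cannot resolve, and a dilute cloud which stays isolated for a time of order $1/\log(1/\delta)$.

After a discussion of related work, Section~\ref{sec:pre} fixes the setting and summarizes the results. Section~\ref{sec:apriori} contains the a priori estimates. The upper bounds are derived in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

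\paragraph{Related work on Dean--Kawasaki approximations}
The closest results are \eqref{eq:old} and its extension by Djurdjevac, Ji and Perkowski \cite{DJP}, who obtain the rate $N^{-1-2/(d+2)}\log N$ for smooth mean-field interactions. We improve their rate for interactions in the drift. They also allow interactions in the diffusion coefficient, which we do not treat.

Much higher orders are known if one gives up positivity and assumes that the density is bounded away from zero. This was shown for discretizations by Cornalba and Fischer \cite{CF}, see also \cite{CFIR,ACS}, and for a spectral regularization by Damnjanovi\'c, Djurdjevac and Perkowski \cite{DDP}. For densities that may vanish, \cite{DDP} obtain rates approaching $N^{-3/2}$, together with a one-dimensional lower bound that does not match. These results concern different equations, whose solutions can become negative. The use of the spectral gap to get weak errors uniformly in time is due to \cite{DDP}, and their lower bound also exploits a short-lived region of low density.

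For Stratonovich noise, Fehrman and Gess proved well-posedness with the exact square root \cite{FG24} and a large deviation principle \cite{FG23}. The basic entropy estimate that we refine comes from \cite{FG24,DKP}. As in \cite{DKP}, we use the duality of \cite{KLR} to reduce the weak error to a difference of quadratic variations. For large $\theta$ we combine it with the representation of relative entropy by a drift \cite{Follmer,BD}.

\section{Preliminaries and main results}\label{sec:pre}

We write $P_t=e^{t\Delta/2}$ for the heat semigroup on $\T^d$ and $\|\cdot\|_p$ for the norm of $L^p(\T^d)$. Integrals without a domain are over $\T^d$. The space of probability measures on $\T^d$ is $\mathcal M$. We denote by $\Pi_m$ the projection onto the Fourier modes with $\max_i|k_i|\le m$, that is, onto trigonometric polynomials of degree at most $m$, and $\Pi_m^\perp=1-\Pi_m$. The noise in \eqref{eq:DKP} is
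\begin{equation}\label{eq:noise}
W_t=\sum_k\phi_kB^k_t,
\end{equation}
where the $B^k$ are independent standard Brownian motions in $\R^d$ and $(\phi_k)$ is a real orthonormal basis of the range of $\Pi_M$. We call this the \emph{Fourier noise}. It satisfies $\sum_k\phi_k\nabla\phi_k=0$, and the following quantities are constant in space:
\[
q:=\sum_k\phi_k^2=(2M+1)^d,\qquad\kappa:=\frac qN,\qquad\nu:=\frac1N\sum_k|\nabla\phi_k|^2\simeq\kappa M^2.
\]

\begin{assumption}[Coefficient and coercivity]\label{ass:f}
Let $M\ge2$ and $\delta\in(0,1/2]$. The function $f\in C^1(\R)$ satisfies $f(0)=0$ and $f(x)=\sqrt x$ for $x\ge\delta$. For fixed constants $C_0\ge1$ and $\lambda\in(0,1)$,
\[
\|f'\|_\infty^2\le C_0/\delta,\qquad\kappa\|f'\|_\infty^2\le1-\lambda.
\]
\end{assumption}

This is the setting of \cite[Theorem 2.3]{DKP}. By \cite[Proposition 4.1]{DKP}, for every probability density $u_0\in L^2$ equation \eqref{eq:DKP} has a unique strong solution with paths in $C([0,T],L^2)\cap L^2([0,T],H^1)$ for all $T$, and $u_t$ is a probability density. Since $f(\delta)=\sqrt\delta$, we have $\|f'\|_\infty^2\ge1/\delta$. Hence, for $x\ge0$,
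\begin{equation}\label{eq:f}
\kappa\le\delta,\qquad f(x)^2\le C_0x,\qquad|f(x)^2-x|\le C_0x\mathbf 1_{x<\delta},\qquad f'(x)^2\le\frac{2C_0}{x+\delta}.
\end{equation}

\begin{example}\label{ex:f}
The coefficient in \cite[Example 2.2]{DKP} satisfies in addition $f(x)^2\le x$ for $x\ge0$. Indeed, it equals $x/\sqrt\delta$ on $[0,\delta/2]$, and for $x=(1-s)\delta$ with $s\in[0,1/2]$ we have
\[
0\le f(x)/\sqrt\delta=1-\tfrac s2-2s^2+2s^3\le1-\tfrac s2-s^2\le\sqrt{1-s}.
\]
\end{example}

The particles start from deterministic points $x^1,\dots,x^N$, which we call the \emph{configuration}. When we compare them with an SPDE, we start the latter as in \cite{DKP} from
\begin{equation}\label{eq:init}
u_0=\rho^N*\mu^N_0,
\end{equation}
where $\rho^N$ is the periodization of $N^d\rho(N\cdot)$ for a fixed even probability density $\rho\in C_c^\infty(\R^d)$. Taylor's formula gives $|\langle u_0-\mu_0^N,\varphi\rangle|\lesssim N^{-2}\|\nabla^2\varphi\|_\infty$. We set
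\[
\mathcal E_t(\varphi):=\log\E[e^{\langle\mu^N_t,\varphi\rangle}]-\log\E[e^{\langle u_t,\varphi\rangle}],\qquad\epsilon:=\frac1{M^2}+\frac\delta{\log(1/\delta)}.
\]
Both expectations lie in $[e^{-\|\varphi\|_\infty},e^{\|\varphi\|_\infty}]$. So for fixed $\varphi$, the left-hand side of \eqref{eq:old} is comparable to $|\mathcal E_t(\varphi)|$.

Our lower bounds apply to more general equations
\begin{equation}\label{eq:gen}
du_t=\frac12\Delta u_t\,dt+\frac1{\sqrt N}\nabla\cdot(h_t\,dW_t).
\end{equation}
Here $h$ is a progressively measurable scalar field, and $W$ is given by \eqref{eq:noise} for a countable family of real functions $\phi_k$, with covariance operator $Qg=\sum_k\langle g,\phi_k\rangle\phi_k$. A solution is an adapted, weakly continuous process of probability densities, on some filtered probability space, which satisfies \eqref{eq:gen} when tested against smooth functions.

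\begin{definition}\label{def:class}
Let $q\ge1$ and $\delta_*\in(0,1/2]$. A solution of \eqref{eq:gen} is of
\begin{itemize}
\item \emph{class I} (general noise, coercive) with constant $C_1\ge1$ if
\[
\sum_k\phi_k^2\le q\le(1-\lambda)N\delta_*,\qquad\|Q\|_{L^2\to L^2}\le C_1,\qquad h^2\le\min\{C_1u,u^2/\delta_*\};
\]
\item \emph{class II} (no coercivity) if $W$ is the Fourier noise with any $M\ge1$ and $0\le h\le\sqrt u$. In this case $q=(2M+1)^d$, $\delta_*=\min\{q/N,1/2\}$ and $C_1=1$.
\end{itemize}
In both cases we put $\epsilon_*:=q^{-2/d}+\delta_*/\log(1/\delta_*)$.
\end{definition}

The condition on $Q$ in class I holds for all convolutions of white noise with kernels of bounded $L^1$ norm, and for all orthogonal projections. Under Assumption~\ref{ass:f}, the solution of \eqref{eq:DKP} is of class I with $C_1=C_0$ and $\delta_*=\|f'\|_\infty^{-2}$, so that $\epsilon_*\simeq\epsilon$. If $f(x)^2\le x$ we can take $C_1=1$. In both classes $\delta_*\ge\min\{q/N,1/2\}$, and therefore
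\begin{equation}\label{eq:floor}
\epsilon_*\gtrsim q^{-2/d}+\min\Big\{\frac q{N\log N},1\Big\}\gtrsim(N\log N)^{-\frac2{d+2}}.
\end{equation}
Implicit constants may always depend on $d,\rho,C_0,C_1,\lambda$. They never depend on $N,M,\delta,q,\delta_*$ or on the configuration.

\begin{theorem}[Summary of the results]\label{thm:main}
Let Assumption~\ref{ass:f} hold, let $u$ solve \eqref{eq:DKP} with initial condition \eqref{eq:init}, and let $\varphi\in C^2(\T^d)$.
\begin{enumerate}
\item[(i)] For every configuration and all $1\le|\theta|\le N$,
\[
\sup_{t\ge0}|\mathcal E_t(\theta\varphi)|\lesssim_\varphi\theta^2\epsilon/N.
\]
\item[(ii)] Let $f(x)^2\le x$ for $x\ge0$, let $\varphi$ be nonconstant and $t>0$. For all large $N$ and all $1\le|\theta|\le N$ there is a configuration with
\[
\mathcal E_t(\theta\varphi)\gtrsim_{\varphi,t}\theta^2\epsilon/N.
\]
For general $f$ this holds with $\theta=1$, one fixed smooth $\varphi$, and the supremum over $t\le1$ on the left.
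\item[(iii)] For $M\simeq(N\log N)^{1/(d+2)}$ and $\delta\simeq M^d/N$,
\[
\sup_{t\ge0}\big|\E[e^{\langle u_t,\varphi\rangle}]-\E[e^{\langle\mu^N_t,\varphi\rangle}]\big|\lesssim_\varphi N^{-1-\frac2{d+2}}(\log N)^{-\frac2{d+2}}.
\]
No family of solutions of class I or II with initial conditions \eqref{eq:init} satisfies a bound of smaller order for all smooth $\varphi$ and all configurations.
\item[(iv)] With a smooth mean-field drift, the weak error for smooth functionals is $O(\epsilon/N)$ on bounded time intervals.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is contained in Theorem~\ref{thm:upper}, part (ii) in Theorem~\ref{thm:lower}, and the precise form of (iv) is Theorem~\ref{thm:mf}. Part (iii) follows from (i), Theorem~\ref{thm:lower} and \eqref{eq:floor}.
\end{proof}

For the parameters of \cite{DKP}, the exact order is thus $N^{-1-2/(d+2)}$. The theorem also clarifies the comparison with the Gaussian approximation. The log-Laplace transform of the latter is the second order Taylor polynomial of $\theta\mapsto N\langle\mu_0^N,\log P_te^{\theta\varphi/N}\rangle$, so its error is $O(|\theta|^3N^{-2})$. For $\theta=1$ this is smaller than the worst-case error of \eqref{eq:DKP} in every dimension. The bound for the nonlinear equation is the better one when $|\theta|\gg N\epsilon$. Our lower bounds make no assertion about regularizations outside Definition~\ref{def:class}.

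\section{A priori estimates for DK-type SPDEs with a flux}\label{sec:apriori}

Both a change of measure and an interaction add a flux to the equation. We therefore study
\begin{equation}\label{eq:flux}
du_t=\frac12\Delta u_t\,dt-\nabla\cdot J_t\,dt+\frac1{\sqrt N}\nabla\cdot(h_t\,dW_t).
\end{equation}
Its mild form is
\begin{equation}\label{eq:mild}
u_t=P_{t-s}u_s-\int_s^t\nabla\cdot P_{t-r}J_r\,dr+\mathcal S_s[h]_t,\qquad\mathcal S_s[h]_t:=\frac1{\sqrt N}\int_s^t\nabla\cdot P_{t-r}(h_r\,dW_r).
\end{equation}
Whenever $\sum_k\phi_k^2\le q$, the It\^o isometry and the bound $\int_0^\infty\|\nabla P_rg\|_2^2\,dr\le\|g\|_2^2$ give
\begin{equation}\label{eq:conv}
\E\int_s^T\|\mathcal S_s[h]_t\|_2^2\,dt\le\frac qN\,\E\int_s^T\|h_t\|_2^2\,dt.
\end{equation}

In the rest of this section Assumption~\ref{ass:f} holds, $W$ is the Fourier noise and $h=f(u)$. The process $u$ consists of probability densities and has paths in $C([0,1],L^2)\cap L^2([0,1],H^1)$. The flux $J$ is progressively measurable with paths in $L^2([0,1]\times\T^d)$. The initial condition may be random, and none of our estimates depends on it. We introduce
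\[
\eta:=\max\{\delta,M^{-2}\}^{1/5},\qquad L:=\log(1/\eta),\qquad\Gamma:=L+\eta^5M^2.
\]
Using $\kappa\le\delta\le\eta^5$ and $2\log M=5L+\log(\eta^5M^2)$, we see that
\begin{equation}\label{eq:param}
1+\nu+\log M\lesssim\Gamma,\qquad M^{-2}\Gamma\lesssim\eta^4,\qquad M^{-2}\Gamma/L=M^{-2}+\eta^5/L\lesssim\epsilon.
\end{equation}

\begin{assumption}[Assumptions on the flux]\label{ass:J}
For a constant $A$, on which implicit constants may depend:
\begin{enumerate}
\item[(J1)] $\E\int_0^1\int|J|^2/u\le A$, with the convention $0/0=0$.
\item[(J2)] $J=u\beta+\sqrt u\,j$, where $\sup_t\|\beta_t\|_\infty+\int_0^1\|\nabla\beta_t\|_\infty dt\le A$ almost surely and $\E\int_0^1\|j_t\|_2^2\,dt\le A\eta^4$.
\end{enumerate}
\end{assumption}

\subsection{Fisher information and low densities}

For $\Psi\in C^2([0,\infty))$ with bounded second derivative, It\^o's formula (\cite{Pardoux}, or by mollifying the equation in space) gives
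\begin{equation}\label{eq:ito}
d\int\Psi(u)=\int\Psi''(u)G\,dt+d\mathfrak m,
\end{equation}
where $\mathfrak m$ is a local martingale with $d\langle\mathfrak m\rangle\le N^{-1}\|f(u)\Psi''(u)\nabla u\|_2^2\,dt$, and
\begin{equation}\label{eq:G}
G:=-\frac12\big(1-\kappa f'(u)^2\big)|\nabla u|^2+J\cdot\nabla u+\frac\nu2f(u)^2\le-\frac\lambda4|\nabla u|^2+\frac1\lambda|J|^2+\frac{C_0\nu}2u.
\end{equation}
For $\gamma\in(0,1]$ let
\[
\Psi_\gamma(x)=(x+\gamma)\log(x+\gamma),\qquad H_\gamma(u)=\int\Psi_\gamma(u),\qquad I_\gamma(u)=\int\frac{|\nabla u|^2}{u+\gamma}.
\]
Choose $p>1$ with $H^1\subset L^{2p}$. Jensen's inequality and the Sobolev embedding, applied to $\sqrt{u+\gamma}$, yield
\begin{equation}\label{eq:lsi}
0\le H_\gamma(u)\lesssim\log\int(u+\gamma)^p\lesssim1+\log(1+I_\gamma(u)).
\end{equation}
We begin with a version of the entropy estimate of \cite{FG24,DKP} that forgets the initial condition.

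\begin{lemma}\label{lem:fisher}
Under (J1) we have $\E\int_{M^{-2}}^1I_\delta(u_t)\,dt\lesssim\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:lsi}, $H_\delta\le\frac\lambda8tI_\delta+C\log(e/t)$ for $t\in(0,1]$. With $\omega(t)=\min\{1,M^2t\}$, \eqref{eq:ito} and \eqref{eq:G} therefore give
\[
d(\omega H_\delta)\le\Big(-\frac\lambda8\omega I_\delta+\frac1\lambda\int\frac{|J|^2}u+C\nu+CM^2\log(e/t)\mathbf 1_{t\le M^{-2}}\Big)dt+\omega\,d\mathfrak m.
\]
The process $\omega H_\delta$ is nonnegative and starts at zero. After localization we obtain $\E\int_0^1\omega I_\delta\,dt\lesssim1+\nu+\log M$.
\end{proof}

Next we show that low densities disappear after a time of order $1/L$.

\begin{lemma}\label{lem:vacuum}
Under (J2) we have $\displaystyle\mathcal V:=\E\int_0^1\int\frac\eta{u+\eta}\lesssim\frac1L$.
\end{lemma}

\begin{proof}
Freeze $(u_0,\beta)$ and consider, on an auxiliary space, a Brownian motion with drift $\beta$ and initial law $u_0$. Its density solves
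\[
\bar u_t=P_tu_0-\int_0^t\nabla\cdot P_{t-r}(\bar u_r\beta_r)\,dr.
\]
The Girsanov density that removes the drift has second moment at most $e^{A^2}$. Conditioning it on the position at time $t$ gives $\int(P_tu_0)^2/\bar u_t\le e^{A^2}$. Since $P_tu_0\gtrsim e^{-d/(8t)}$, it follows that $\int1/\bar u_t\lesssim e^{d/(4t)}$. We split the time integral at $d/(2L)$ and get
\[
\int_0^1\int\frac\eta{\bar u+\eta}\lesssim\frac1L+\sqrt\eta.
\]
By \eqref{eq:mild}, the difference $y_t=\|u_t-\bar u_t\|_1$ satisfies
\[
y_t\le\|\mathcal S_0[f(u)]_t\|_2+C\int_0^t(t-r)^{-1/2}(y_r+\|j_r\|_2)\,dr.
\]
Multiply by $e^{-bt}$ and integrate over $[0,1]$. For a large constant $b$ the term with $y_r$ can be absorbed, and \eqref{eq:conv} yields $\E\int_0^1y_t\,dt\lesssim\sqrt\kappa+\eta^2\lesssim\eta^2$. The function $x\mapsto\eta/(x+\eta)$ has Lipschitz constant $1/\eta$, so $\mathcal V\lesssim1/L+\sqrt\eta+\eta\lesssim1/L$.
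\end{proof}

\subsection{The small scales of the square root}

Let $Y$ be the Ornstein--Uhlenbeck field
\[
dY_t=\frac12\Delta Y_t\,dt+\frac1{\sqrt N}\nabla\cdot dW_t,\qquad Y_0=0.
\]
It is a centered Gaussian trigonometric polynomial of degree at most $M$, stationary in space, and
\begin{equation}\label{eq:Y}
\E|\hat Y_t(k)|^2\le1/N,\qquad\E\,Y_t(x)^2\le\kappa,\qquad\E|\nabla Y_t(x)|^2\le\nu.
\end{equation}
Lemma~\ref{lem:fisher} bounds $\E\int_0^1\|\Pi_{M/2}^\perp f(u_t)\|_2^2\,dt$ by a multiple of $M^{-2}\Gamma$. Subtracting $Y/2$ gains a factor $L$.

\begin{proposition}[Gaussian small scales]\label{prop:gauss}
Under Assumption~\ref{ass:J},
\[
\E\int_0^1\big\|\Pi_{M/2}^\perp\big(f(u_t)-\tfrac12Y_t\big)\big\|_2^2\,dt\lesssim\epsilon.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fisher} there is a deterministic $\tau\in[M^{-2},2M^{-2}]$ with $\E I_\delta(u_\tau)\lesssim M^2\Gamma\lesssim M^4$. For $t\in[\tau,1]$ we put $s=t-\tau+M^{-4}$ and
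\[
U=u+\eta,\qquad w=\sqrt U,\qquad R_t=P_sU_\tau,\qquad r=\sqrt R,\qquad Z=\chi(Y),
\]
where $\chi(y)=\eta\sin(y/\eta)$. We abbreviate $\av{g}=\E\int_\tau^1\int g$ and $\nu'=(1-\tau)\nu$. A quantity is called \emph{negligible} if it is $O(\Gamma/L)$. By \eqref{eq:param} and Lemma~\ref{lem:vacuum}, the quantities
\[
1,\qquad\sqrt\eta\,\Gamma,\qquad\sqrt{\eta\Gamma},\qquad\eta\log M,\qquad\nu\mathcal V
\]
are negligible. We will show that $\av{|\nabla(f(u)-r-Z/2)|^2}$ is negligible.

Two facts will be used repeatedly. First, by (J2),
\begin{equation}\label{eq:jt}
J=U\beta+w\tilde j,\qquad\tilde j=(\sqrt u\,j-\eta\beta)/w,\qquad\av{|\tilde j|^2}\lesssim\eta.
\end{equation}
Second, let $p_s$ be the heat kernel on $\R^d$. H\"older's inequality gives $|\Delta R|^2/R\le(|\Delta p_s|^2/p_s)*U_\tau$ and $|\nabla R|^4/R^3\le(|\nabla p_s|^4/p_s^3)*U_\tau$. Hence
\begin{equation}\label{eq:r}
\|\Delta r_t\|_2\lesssim1/s.
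\end{equation}
All local martingales below are true martingales on $[\tau,1]$, by Lemma~\ref{lem:fisher}.

\emph{Step 1: replacing $f(u)$ by $w$.} Let $\Psi=\frac\eta{\eta-\delta}(\Psi_\delta-\Psi_\eta)$. Then $|\Psi(x)|\lesssim1+x$. By considering $x\le\delta$ and $x>\delta$ separately we find
\[
\Big|f'(x)-\frac1{2\sqrt{x+\eta}}\Big|^2\lesssim\frac\eta{(x+\delta)(x+\eta)}=\Psi''(x).
\]
Since $x\Psi''(x)\le\eta/(x+\eta)\le1$, we obtain from \eqref{eq:ito}, \eqref{eq:G} and (J1) that
\[
\av{|\nabla(f(u)-w)|^2}\lesssim\av{\Psi''(u)|\nabla u|^2}\lesssim1+\nu\mathcal V.
\]
This is negligible.

\emph{Step 2: the entropy balance with its exact constant.} Formula \eqref{eq:ito} for $\Psi_\eta$ gives
\[
2\av{|\nabla w|^2}\le\E H_\eta(u_\tau)+\frac\kappa2\av{|\nabla f(u)|^2/U}+\av{J\cdot\nabla u/U}+\frac\nu2\av{f(u)^2/U}.
\]
The second term on the right is $O(\kappa\Gamma/\eta)$ by Lemma~\ref{lem:fisher}. By \eqref{eq:jt}, the third equals $-\av{u\nabla\cdot\beta}+2\av{\tilde j\cdot\nabla w}=O(1+\sqrt{\eta\Gamma})$. The fourth is at most $\frac{\nu'}2(1+C_0\delta/\eta)$.

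Along the heat flow the entropy decreases at a rate equal to half the Fisher information, and the latter is nonincreasing. Thus
\[
H_\eta(u_\tau)\le\frac12M^{-4}I_\eta(u_\tau)+2\int_\tau^1\|\nabla r_t\|_2^2\,dt+\int R_1\log R_1.
\]
The first term has bounded expectation by the choice of $\tau$. The last is bounded because $1-\tau\ge1/2$. We conclude that
\begin{equation}\label{eq:s2}
\av{|\nabla w|^2-|\nabla r|^2}\le\frac{\nu'}4+C\frac\Gamma L.
\end{equation}

\emph{Step 3: cross terms with the heat flow.} We have $\|J_t\|_1\le A+\|j_t\|_2$. So \eqref{eq:mild} and \eqref{eq:conv} give, for $T\le1-\tau$,
\[
\E\int_\tau^{\tau+T}\|u_t-P_{t-\tau}u_\tau\|_1\,dt\lesssim T\sqrt\kappa+\sqrt T\,\E\int_\tau^{\tau+T}\|J_t\|_1\,dt\lesssim T(\sqrt T+\eta^2).
\]
Moreover, $\|P_{t-\tau}u_\tau-P_su_\tau\|_1\lesssim M^{-4}/s$ and $\|w-r\|_2^2\le\|U-R\|_1$. We decompose the time interval into the pieces $s\in[T,2T]$ with $T=2^nM^{-4}\le1$, $n\ge0$. By \eqref{eq:r} and the Cauchy--Schwarz inequality,
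\[
|\av{\nabla(w-r)\cdot\nabla r}|=|\av{(w-r)\Delta r}|\lesssim\sum_T\big(\sqrt T+\eta^2+M^{-4}/T\big)^{1/2}\lesssim1+\eta\log M.
\]
Since $|Z|\le\eta$, also $|\av{\nabla Z\cdot\nabla r}|=|\av{Z\Delta r}|\lesssim\eta\log M$. Both terms are negligible.

\emph{Step 4: the cross term with the Gaussian field.} The process $Z$ is smooth in space and satisfies
\[
dZ=\frac12\Delta Z\,dt+\frac12\chi''(Y)(\nu-|\nabla Y|^2)\,dt+\frac1{\sqrt N}\chi'(Y)\nabla\cdot dW.
\]
The covariation of $u(x)$ and $Y(x)$ has density $N^{-1}\sum_k\nabla(f(u)\phi_k)\cdot\nabla\phi_k=\nu f(u)$. It\^o's product rule, justified by mollification as for \eqref{eq:ito}, shows that $\int wZ$ has drift
\begin{equation}\label{eq:wZ}
\int\Big[-\nabla w\cdot\nabla Z+\frac{\nu f(u)\chi'(Y)}{2w}+\frac{J\cdot\nabla Z}{2w}-\frac{ZG}{4w^3}+\frac w2\chi''(Y)(\nu-|\nabla Y|^2)\Big].
\end{equation}
The boundary values of $\int wZ$ are $O(\eta)$. We estimate the last four terms in \eqref{eq:wZ} in turn.

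We have $|f(u)/w-1|\lesssim\eta/U$ and $|\chi'(Y)-1|\le Y^2/\eta^2$. So the second term contributes $\nu'/2+O(\nu\mathcal V+\nu\eta^3)$. For the third, \eqref{eq:jt} and an integration by parts give
\[
\av{J\cdot\nabla Z/w}=-\av{Z(\beta\cdot\nabla w+w\nabla\cdot\beta)}+\av{\tilde j\cdot\nabla Z}=O(\eta\sqrt\Gamma+\sqrt{\eta\nu}).
\]
For the fourth we use $|Z|/w^3\le\sqrt\eta/U$ and $\av{|G|/U}\lesssim\Gamma$. For the fifth, $|\chi''(Y)|\le|Y|/\eta^2$, $\|w\|_2\lesssim1$ and the Gaussian moments in \eqref{eq:Y} give the bound $C\eta^{-2}\sqrt\kappa\,\nu\le C\sqrt\eta\,\nu$. All errors are negligible, so
\begin{equation}\label{eq:s4}
\av{\nabla w\cdot\nabla Z}\ge\frac{\nu'}2-C\frac\Gamma L.
\end{equation}

\emph{Step 5: cancellation.} We expand
\[
|\nabla(w-r-\tfrac12Z)|^2=\big(|\nabla w|^2-|\nabla r|^2\big)-\nabla w\cdot\nabla Z+\tfrac14|\nabla Z|^2-2\nabla(w-r)\cdot\nabla r+\nabla Z\cdot\nabla r.
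\]
By \eqref{eq:s2}, \eqref{eq:s4} and \eqref{eq:Y}, the first three terms contribute at most $\frac{\nu'}4-\frac{\nu'}2+\frac{\nu'}4=0$, up to a negligible error. The last two are negligible by Step 3. Together with Step 1 this gives
\[
\av{|\Pi_{M/2}^\perp(f(u)-r-\tfrac12Z)|^2}\lesssim M^{-2}\Gamma/L\lesssim\epsilon.
\]
By \eqref{eq:r}, $\|\Pi_{M/2}^\perp r_t\|_2^2\lesssim\min\{1,M^{-4}s^{-2}\}$, which has time integral $O(M^{-2})$. Next, $|Z-Y|\le|Y|^3/\eta^2$, so $\av{|Z-Y|^2}\lesssim\eta^{11}\lesssim\epsilon$. Finally, the interval $[0,\tau]$ contributes $O(M^{-2})$.
\end{proof}

\subsection{The defect in the quadratic variation}

For a vector field $g$ and a solution of \eqref{eq:flux} we define the \emph{defect}
\[
D_t(g):=\langle u_t,|g|^2\rangle-\langle h_tg,Q(h_tg)\rangle.
\]
For the Fourier noise it splits, as in \cite{DKP}, into
\begin{equation}\label{eq:split}
D_t(g)=\langle u_t-h_t^2,|g|^2\rangle+\|\Pi_M^\perp(h_tg)\|_2^2.
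\end{equation}
Let $a_m(g)$ be the distance in $L^\infty$ from $g$ to the trigonometric polynomials of degree at most $m$. Jackson's inequality states that $a_m(g)\lesssim m^{-2}\|\nabla^2g\|_\infty$ for $m\ge1$. Decomposing $y=\Pi_{n-m}^\perp y+\Pi_{n-m}y$, we get for $y\in L^2$ and $m\le n$
\begin{equation}\label{eq:prod}
\|\Pi_n^\perp(yg)\|_2\le\|g\|_\infty\|\Pi_{n-m}^\perp y\|_2+a_m(g)\|y\|_2.
\end{equation}
For a deterministic family $(g_t)_{t\in[0,1]}$ we set
\[
[g]^2:=\sup_t\|g_t\|_\infty^2+\sup_{m\ge1}m^2\int_0^1a_m(g_t)^2\,dt.
\]

\begin{proposition}[Defect estimate]\label{prop:defect}
Under (J1),
\begin{equation}\label{eq:rough}
\E\int_0^1\|\Pi_M^\perp(f(u_t)g_t)\|_2^2\,dt\lesssim[g]^2\eta^4.
\end{equation}
Under (J1) and (J2),
\begin{equation}\label{eq:fine}
\E\int_0^1|D_t(g_t)|\,dt\lesssim[g]^2\epsilon.
\end{equation}
\end{proposition}

\begin{proof}
Let $[g]=1$. We have $\|\Pi_{M/2}^\perp f(u)\|_2^2\lesssim\min\{1,M^{-2}I_\delta(u)\}$. So \eqref{eq:rough} follows from \eqref{eq:prod} with $(n,m)=(M,M/2)$, Lemma~\ref{lem:fisher} and \eqref{eq:param}.

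For \eqref{eq:fine}, the first term in \eqref{eq:split} contributes $O(\delta\mathcal V)=O(\epsilon)$ by \eqref{eq:f}. In the second we write $f(u)=(f(u)-Y/2)+Y/2$. The first summand contributes $O(\epsilon)$ by \eqref{eq:prod} with $m=M/2$ and Proposition~\ref{prop:gauss}. For $Y$ we use \eqref{eq:prod} with $m=\sqrt M$. Only $O(mM^{d-1})$ modes of $Y$ lie above $M-m$, so \eqref{eq:Y} gives
\[
\E\int_0^1\|\Pi_M^\perp(Y_tg_t)\|_2^2\,dt\lesssim\kappa\Big(\frac mM+\frac1{m^2}\Big)\lesssim\eta^5\eta^{5/4}\lesssim\epsilon.\qedhere
\]
\end{proof}

\section{Weak error estimates}\label{sec:upper}

\subsection{Independent particles}

For Lipschitz $\varphi$ let
\[
v_t=N\log P_te^{\varphi/N},\qquad\text{so that}\qquad\partial_tv=\frac12\Delta v+\frac1{2N}|\nabla v|^2,\quad v_0=\varphi.
\]
By independence, $\log\E[e^{\langle\mu_t^N,\varphi\rangle}]=\langle\mu_0^N,v_t\rangle$. This is the duality of \cite{KLR}. Differentiation gives
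\begin{equation}\label{eq:gradv}
\nabla v_t=\frac{P_t(e^{\varphi/N}\nabla\varphi)}{P_te^{\varphi/N}},\qquad\|\nabla v_t\|_\infty\le\|\nabla\varphi\|_\infty,\qquad\|\nabla^2v_t\|_\infty\lesssim\|\nabla^2\varphi\|_\infty+\frac{\|\nabla\varphi\|_\infty^2}N.
\end{equation}
For deterministic $u_0$ we define the dynamic part of the error by
\[
\Lambda_t(\varphi):=\log\E[e^{\langle u_t,\varphi\rangle}]-\langle u_0,v_t\rangle.
\]
For the initial condition \eqref{eq:init}, $\varphi\in C^2$ and $|\theta|\le N$, we obtain from \eqref{eq:gradv}
\begin{equation}\label{eq:ic}
\mathcal E_t(\theta\varphi)=-\Lambda_t(\theta\varphi)+O_\varphi(|\theta|N^{-2}).
\end{equation}
The next lemma is used for both the upper and the lower bounds.

\begin{lemma}[Two changes of measure]\label{lem:tilt}
Let $u$ be of class I or II with deterministic $u_0$, let $\varphi$ be Lipschitz and $t>0$. Put
\[
g_s=\mathbf 1_{s<t}\nabla v_{t-s},\qquad\Xi=-\frac1{2N}\int_0^tD_s(g_s)\,ds.
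\]
There are probability measures $\p_1,\p_2$ equivalent to $\p$ and a number $\mathcal H\ge0$ such that
\[
\Lambda_t(\varphi)=\log\E_1[e^\Xi]=\E_2[\Xi]-\mathcal H.
\]
Under $\p_i$, the process $u$ solves \eqref{eq:flux}, for new Brownian motions, with the flux
\[
J^1=hQ(hg/N),\qquad J^2=J^1+hj',\qquad\text{where}\quad\E_2\int_0^\infty\|j'_s\|_2^2\,ds\le\frac{2C_1\mathcal H}N.
\]
The components of $j'$ lie in the closed span of the $\phi_k$.
\end{lemma}

\begin{proof}
Let $\mathfrak m=-N^{-1/2}\sum_k\int_0^\cdot\langle hg,\phi_k\rangle\cdot dB^k$. Its quadratic variation $N^{-1}\int_0^\cdot\langle hg,Q(hg)\rangle\,ds$ is bounded, and so is $\Xi$. Testing the equation with $v_{t-s}$ gives
\[
\langle u_t,\varphi\rangle=\langle u_0,v_t\rangle+\mathfrak m_t-\tfrac12\langle\mathfrak m\rangle_t+\Xi.
\]
Define $d\p_1=e^{\mathfrak m_t-\langle\mathfrak m\rangle_t/2}d\p$ and $d\p_2=e^{\Xi-\Lambda_t(\varphi)}d\p_1$, and let $\mathcal H$ be the relative entropy of $\p_2$ with respect to $\p_1$. The two identities follow, and Girsanov's theorem gives $J^1$.

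Let $\tilde B=(\tilde B^k)$ be the driving Brownian motions under $\p_1$. Under $\p_2$ they acquire a drift $\alpha=(\alpha^k)$, and $\frac12\E_2\int|\alpha|^2ds\le\mathcal H$, cf.\ \cite{Follmer}. To verify this inequality, keep finitely many components, stop when $\int|\alpha|^2ds$ reaches a given level, and let $\zeta=\int\alpha\cdot d\tilde B-\frac12\int|\alpha|^2ds$. Then $\E_1e^\zeta=1$, so $\mathcal H\ge\E_2\zeta=\frac12\E_2\int|\alpha|^2ds$. Monotone convergence removes the truncations. Finally, we take $j'=-N^{-1/2}\sum_k\phi_k\alpha^k$ and use $\|\sum_k\phi_k\alpha^k\|_2^2\le C_1|\alpha|^2$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let Assumption~\ref{ass:f} hold and let $K>0$. For every probability density $u_0\in L^2$ and every Lipschitz function $\varphi$ with $\|\nabla\varphi\|_\infty\le KN$, the solution of \eqref{eq:DKP} satisfies
\[
\sup_{t\ge0}|\Lambda_t(\varphi)|\lesssim_K\frac\epsilon N\|\nabla\varphi\|_\infty^2.
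\]
In particular, Theorem~\ref{thm:main}(i) holds.
\end{theorem}

\begin{proof}
Let $\ell=\|\nabla\varphi\|_\infty$. After subtracting a constant from $\varphi$ we have $e^{\varphi/N}\simeq_K1$. Heat kernel smoothing and the spectral gap give $\|\nabla^nP_re^{\varphi/N}\|_\infty\lesssim_K\frac\ell Nr^{-(n-1)/2}e^{-2r}$. By the chain rule,
\begin{equation}\label{eq:v}
\|\nabla^nv_r\|_\infty\lesssim_K\ell\,r^{-(n-1)/2}e^{-r},\qquad n=1,2,3.
\end{equation}
Fix $t$ and use the notation of Lemma~\ref{lem:tilt}. With $r=t-s$, Jackson's inequality gives $a_m(g_s)\lesssim\ell e^{-r}\min\{1,(m^2r)^{-1}\}$. Hence, for integers $0\le n<t$, the restriction of $g$ to $[n,n+1]$ satisfies
\begin{equation}\label{eq:gn}
[g_{n+\cdot}]\lesssim\ell e^{-(t-n)}.
\end{equation}

We check that Assumption~\ref{ass:J} holds under $\p_1$ on each of these intervals, with $A\lesssim_K1$. Let $\beta=g/N$. It has the required bounds by \eqref{eq:v}. The flux $J^1=f(u)\Pi_M(f(u)\beta)$ has paths in $L^2$ and satisfies $\int|J^1|^2/u\lesssim1$, so (J1) holds. Moreover $J^1=u\beta+\sqrt u\,j$ with
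\[
j=\frac{f(u)^2-u}{\sqrt u}\beta-\frac{f(u)}{\sqrt u}\Pi_M^\perp(f(u)\beta).
\]
The first term is $O(\sqrt\delta)$ by \eqref{eq:f}. To the second we apply \eqref{eq:rough}, which needs only (J1). This proves (J2). Now \eqref{eq:fine} and \eqref{eq:gn} give
\[
\E_1|\Xi|\lesssim\frac{\ell^2\epsilon}N\sum_{0\le n<t}e^{-2(t-n)}\lesssim\frac{\ell^2\epsilon}N.
\]
By Jensen's inequality, $\Lambda_t(\varphi)\ge\E_1\Xi\ge-C\ell^2\epsilon/N$.

For the opposite bound we may assume $\Lambda_t(\varphi)\ge0$. By \eqref{eq:split} and \eqref{eq:f} we have $\Xi\le C\ell^2\delta/N$. Thus $\mathcal H\le\E_2\Xi\lesssim_KN\delta$, and $\E_2\int\|j'\|_2^2\,ds\lesssim\delta\le\eta^4$. The preceding verification of (J1) and (J2) therefore also applies to $J^2$ under $\p_2$. We obtain $\Lambda_t(\varphi)\le\E_2|\Xi|\lesssim\ell^2\epsilon/N$.

The last assertion follows from \eqref{eq:ic}, since $\epsilon\gtrsim1/N$ by \eqref{eq:floor}.
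\end{proof}

\begin{remark}
The regularity $\varphi\in C^2$ is needed only for the initial error. If one mollifies at scale $N^{-2}$ in \eqref{eq:init}, then Theorem~\ref{thm:main}(i) holds for Lipschitz $\varphi$, by the gradient bound in \eqref{eq:gradv}.
\end{remark}

\subsection{Mean-field interactions}

Let $K\in C^\infty(\T^d,\R^d)$. In this subsection $\mu^N$ is the empirical measure of the system
\[
dX^i_t=(K*\mu^N_t)(X^i_t)\,dt+d\hat B^i_t,
\]
with independent Brownian motions $\hat B^i$. We let $u$ solve \eqref{eq:flux} with the Fourier noise, $h=f(u)$, $J=u\,(K*u)$ and initial condition \eqref{eq:init}. Solutions are understood to be probability densities with paths in $C([0,T],L^2)\cap L^2([0,T],H^1)$ for all $T$. They exist and are unique when $\kappa\|f'\|_\infty^2$ is small enough \cite[Corollary 2.10]{DJP}, a restriction which does not affect the optimal order of $\epsilon$.

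\begin{theorem}\label{thm:mf}
Let Assumption~\ref{ass:f} hold and let $F$ be of class $C^4$ on $H^{-2d-7}(\T^d)$. Then for every configuration, every solution $u$ and all $T>0$,
\[
\sup_{t\le T}\big|\E[F(u_t)]-\E[F(\mu^N_t)]\big|\lesssim_{F,K,T}\frac\epsilon N.
\]
\end{theorem}

\begin{proof}
We expand along the mean-field flow, as in \cite{CST}, and insert Proposition~\ref{prop:defect}. For $\mu\in\mathcal M$, let $S_t\mu\in\mathcal M$ solve the McKean--Vlasov equation
\[
S_t\mu=P_t\mu-\int_0^t\nabla\cdot P_{t-r}\big(S_r\mu\,(K*S_r\mu)\big)\,dr.
\]
For $s>d/2$ the set $\mathcal M$ is compact in $H^{-s}$, the bilinear map $(\mu,\mu')\mapsto\mu\,(K*\mu')$ is bounded on $H^{-s}$, and $\nabla P_t$ has norm $O(t^{-1/2})$. The linearized equation is of Volterra type and hence uniquely solvable. By the implicit function theorem, $S$ extends to a smooth map from a neighborhood of $\mathcal M$ in $H^{-s}$ to $C([0,T],H^{-s})$, and thus also to $C^1([0,T],H^{-s-2})$.

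Let $s\ge d+5$, let $\Phi$ be $C^2$ near $\mathcal M$ in $H^{-s}$, and put $\Phi_t=\Phi\circ S_t$. The derivatives of $\Phi_t$, up to the order of smoothness of $\Phi$, are bounded on $[0,T]\times\mathcal M$. Viewed on $H^{-s+2}$, the function $(t,\mu)\mapsto\Phi_t(\mu)$ is $C^{1,2}$ near $[0,T]\times\mathcal M$. By the flow property,
\[
\partial_t\Phi_t(\mu)=\Phi_t'(\mu)\big[\tfrac12\Delta\mu-\nabla\cdot(\mu\,(K*\mu))\big],\qquad\mu\in\mathcal M.
\]
Let $(e_k)$ be the real Fourier basis, write $\langle k\rangle=1+|k|$, and set
\[
c_t^{kl}(\mu)=\Phi_t''(\mu)[e_k,e_l],\qquad\mathcal G_t(\mu)=\sum_{k,l}c_t^{kl}(\mu)\langle\mu,\nabla e_k\cdot\nabla e_l\rangle.
\]
Then $|c^{kl}_t|\lesssim\langle k\rangle^{-s}\langle l\rangle^{-s}$. Writing $D_r(\cdot,\cdot)$ for the bilinear form associated with $D_r$, It\^o's formula gives
\begin{align}
\E\Phi(\mu^N_t)&=\Phi_t(\mu^N_0)+\frac1{2N}\int_0^t\E\,\mathcal G_{t-r}(\mu^N_r)\,dr,\label{eq:k1}\\
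\E\Phi(u_t)&=\Phi_t(u_0)+\frac1{2N}\int_0^t\E\Big[\mathcal G_{t-r}(u_r)-\sum_{k,l}c^{kl}_{t-r}(u_r)D_r(\nabla e_k,\nabla e_l)\Big]dr.\label{eq:k2}
\end{align}
The integrands are bounded, and $\|u_0-\mu_0^N\|_{H^{-s}}\lesssim N^{-2}$. Therefore
\begin{equation}\label{eq:first}
|\E\Phi(u_t)-\E\Phi(\mu^N_t)|\lesssim1/N,
\end{equation}
with a constant that depends on $\Phi$ only through the bounds for $\Phi'$ and $\Phi''$ on $\mathcal M$.

Now take $\Phi=F$ and $s=2d+7$. Since $\|\nabla e_k\cdot\nabla e_l\|_{H^{d+5}}\lesssim\langle k\rangle^{d+6}\langle l\rangle^{d+6}$, the functional $\mathcal G_t$ is $C^2$ near $\mathcal M$ in $H^{-d-5}$, with bounds on $\mathcal M$ that are uniform in $t\le T$. So \eqref{eq:first} applies to it, and the terms with $\mathcal G$ in \eqref{eq:k1} and \eqref{eq:k2} differ by $O(N^{-2})$. The same is true of the initial terms. Assumption~\ref{ass:J} holds on every unit interval with $\beta=K*u$ and $j=0$. By \eqref{eq:fine} and polarization,
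\[
\E\int_0^T|D_r(\nabla e_k,\nabla e_l)|\,dr\lesssim\langle k\rangle^3\langle l\rangle^3\epsilon.
\]
Summing over $k$ and $l$, we bound the weak error by $C(\epsilon/N+N^{-2})\lesssim\epsilon/N$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section all solutions start from \eqref{eq:init}.

\begin{theorem}\label{thm:lower}
Let $\varphi\in C^2(\T^d)$ be nonconstant and let $t>0$. For all sufficiently large $N$ and all values of $q,\delta_*$ allowed in Definition~\ref{def:class}, the following holds.
\begin{enumerate}
\item[(a)] For every $1\le|\theta|\le N$ there is a configuration for which every solution of class I with $C_1=1$ satisfies $\mathcal E_t(\theta\varphi)\gtrsim_{\varphi,t}\theta^2\epsilon_*/N$.
\item[(b)] There is a configuration for which every solution of class II satisfies $\mathcal E_t(\varphi)\gtrsim_{\varphi,t}\epsilon_*/N$.
\item[(c)] For any fixed $C_1$ there is a configuration for which every solution of class I satisfies $\sup_{s\le1}\mathcal E_s(\varphi_0)\gtrsim\epsilon_*/N$. Here $\varphi_0\in C^\infty(\T^d)$ depends only on $d$.
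\end{enumerate}
\end{theorem}

\subsection{Two configurations}

Fix $x_0\in\T^d$ and $r_0\in(0,1/10]$. Let $\B_i$ be the ball of radius $ir_0$ around $x_0$, and let $0\le\chi\le1$ be a smooth function which equals $1$ on $\B_2$ and has compact support in $\B_3$. Constants may depend on $r_0$, but not on $x_0$. Given a small number $a>0$, we choose a much smaller number $c_a>0$ and distinguish two cases. In each we define a configuration, a mass $m$ and a time $T$.

\emph{Cluster case: $q^{-2/d}>c_a\delta_*/\log(1/\delta_*)$.} All particles start at $x_0$. We put $m=1$ and $T=a^4q^{-2/d}$.

\emph{Dilute case: $q^{-2/d}\le c_a\delta_*/\log(1/\delta_*)$.} Let $n$ be the largest $d$-th power of an integer with $n\le aN\delta_*$. We place $n$ particles on a cubic grid of mesh $r_0n^{-1/d}/\sqrt d$ inside $\B_{1/2}$, and all others at a point at distance $1/2$ from $x_0$. We put $m=n/N$ and $T=a/\log(e/m)$.

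In the dilute case $q$ is large if $c_a$ is small, and $N\delta_*\ge\min\{q,N/2\}$. For small $c_a$ and large $N$ we thus have $aN\delta_*\ge1$. It follows that $2^{-d}a\delta_*\le m\le a\delta_*$ and $T\simeq_a1/\log(1/\delta_*)$. By decreasing $c_a$ and increasing $N$ we also achieve
\begin{equation}\label{eq:dilute}
n^{-2/d}\le aT,\qquad q^{-2/d}\le amT.
\end{equation}
We write $u_0=u_0'+u_0''$, where $u_0'$ has mass $m$ and is supported in $\B_1$, and $u_0''$ vanishes on $\B_4$. Summing the Gaussian upper bound for the heat kernel over the grid gives
\begin{equation}\label{eq:grid}
\|P_su_0'\|_\infty\lesssim m\qquad\text{for }s\ge n^{-2/d}.
\end{equation}

From now on $N$ is large depending on $a$. The notation $o(1)$ refers to the limit $a\to0$, uniformly in $N,q,\delta_*$ and the solution. In both cases
\begin{equation}\label{eq:mT}
mT\gtrsim_a\epsilon_*,\qquad T\le a,\qquad N^{-1}\le amT,\qquad e^{-c/T}=o(mT)\quad\text{for each }c>0.
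\end{equation}
The third bound follows from the first and \eqref{eq:floor}. For the fourth, in the dilute case, note that $e^{-c/T}=(m/e)^{c/a}$ and $mT\ge m^3$.

In the next two lemmas, $u$ solves \eqref{eq:flux}, with $h$ and $W$ as in Definition~\ref{def:class} and with a flux such that
\begin{equation}\label{eq:Jlow}
|J|\le Ah^2+|h||j|,\qquad\E\int_0^T\|j_s\|_2^2\,ds\le mT,
\end{equation}
where $A$ is a fixed constant.

\begin{lemma}[Confinement]\label{lem:conf}
Uniformly in $s\le T$,
\[
\E\int_{\B_2}u_s=m+o(m),\qquad\E\int_{\B_3\setminus\B_2}u_s=o(m).
\]
In the cluster case we also have $\E\langle h_sg,Q(h_sg)\rangle=o(1)\|g\|_\infty^2$ for every deterministic bounded field $g$.
\end{lemma}

\begin{proof}
In the cluster case we test the equation with $\sum_i\sin^2(\pi(x-x_0)_i)\simeq|x-x_0|^2$. Since $\|J\|_1\lesssim1+\|j\|_2$, this gives $\E\int|x-x_0|^2u_s\lesssim N^{-2}+T\lesssim T$. The first two claims follow. For the third, let $\|g\|_\infty=1$ and split $h$ at the sphere of radius $R=aq^{-1/d}$ around $x_0$. Inside we use $\langle y,Qy\rangle\le q\|y\|_1^2$, which follows from Minkowski's inequality. Outside we use $\langle y,Qy\rangle\le C_1\|y\|_2^2$. Hence
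\[
\E\langle h_sg,Q(h_sg)\rangle\lesssim qR^d+T/R^2=a^d+a^2.
\]

In the dilute case, choose a smooth $\zeta$ which vanishes on $\B_3\setminus\B_2$ and equals $1$ on $\B_1$ and outside $\B_4$. With $\ell=3\log(e/m)$ and $\Theta(y)=(1+e^y)^{-1}$, let
\[
\psi_s=\Theta\big(\ell\zeta+C_2\ell^2(s-T)\big).
\]
We have $|\Theta''|\le|\Theta'|\le1$ and $|J||\nabla\psi|\le Cu(|\nabla\psi|+|\nabla\psi|^2)+|j|^2$. For a large constant $C_2$, therefore,
\[
u\big(\partial_s\psi+\tfrac12\Delta\psi\big)+J\cdot\nabla\psi\le|j|^2.
\]
On the support of $u_0$ we have $\psi_0\le e^{-\ell(1-3C_2a)}\le m^2$ for small $a$, while $\psi_s\ge1/2$ on $\B_3\setminus\B_2$. So the expected mass of this annulus is at most $2(m^2+mT)=o(m)$. Finally, testing with $\chi$ gives
\[
|\E\langle u_s,\chi\rangle-m|\lesssim\E\int_0^T\Big(\int_{\B_3\setminus\B_2}u_r+\|j_r\|_2^2\Big)dr=o(m).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lowdefect}
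Suppose that we are in the cluster case, or that $h$ and $W$ are as in class I. Then for deterministic bounded fields $(g_s)_{s\le T}$,
\[
\E\int_0^TD_s(g_s)\,ds\ge mT\Big(\frac12\inf_{\B_2}|g|^2-o(1)\sup|g|^2\Big)-(C_1^2-1)T\sup_{\B_3^c}|g|^2,
\]
where the infimum and the suprema are also taken over $s\le T$.
\end{lemma}

\begin{proof}
The cluster case follows from Lemma~\ref{lem:conf}. In the dilute case we use $D_s(g)\ge\int(u-C_1h^2)|g|^2$. By Lemma~\ref{lem:conf}, it then suffices to show that
\[
\mathcal A^2:=\E\int_0^T\int_{\B_3}h^2=o(mT).
\]
We already know that $\mathcal A^2\lesssim mT$. By \eqref{eq:mild}, $u_s=P_su_0'+z_s+y_s$ with
\[
z=\mathcal S_0[h\mathbf 1_{\B_3}],\qquad y_s=P_su_0''-\int_0^s\nabla\cdot P_{s-r}J_r\,dr+\mathcal S_0[h\mathbf 1_{\B_3^c}]_s.
\]
For times up to $T$, the heat kernel and its gradient are $O(e^{-c/T})$ at distances at least $r_0$. So the sources outside $\B_3$ contribute $O(e^{-c/T})$ to $\E|y_s(x)|$ for $x\in\B_2$; for the stochastic term this follows from the It\^o isometry and $\|Q\|\le C_1$. Consequently
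\[
\E\int_0^T\int_{\B_2}|y|\lesssim e^{-c/T}+\sqrt T\,\E\int_0^T\int_{\B_3}|J|\lesssim e^{-c/T}+\sqrt T\,mT=o(mT).
\]
The function $\Phi(x)=\min\{\sqrt{C_1x},x/\sqrt{\delta_*}\}$ is increasing and subadditive on $[0,\infty)$. Hence
\[
|h|\le\Phi(u)\le\Phi(P_su_0')+|z|/\sqrt{\delta_*}+\sqrt{C_1|y|}.
\]
By \eqref{eq:dilute} and \eqref{eq:grid},
\[
\int_0^T\|\Phi(P_su_0')\|_2^2\,ds\lesssim mn^{-2/d}+Tm^2/\delta_*\lesssim amT.
\]
By \eqref{eq:conv}, $\delta_*^{-1}\E\int_0^T\|z_s\|_2^2\,ds\le(1-\lambda)\mathcal A^2$. We take norms in $L^2(\Omega\times[0,T]\times\B_2)$ and use Lemma~\ref{lem:conf} on $\B_3\setminus\B_2$. This gives $\mathcal A\le\sqrt{1-\lambda}\,\mathcal A+o(\sqrt{mT})$, as required.
\end{proof}

\subsection{Positivity without coercivity}

It remains to treat class II in the dilute case. The idea is as follows. A small defect forces $\sqrt u$ to be smooth at scale $1/M$. The noise acts on $\sqrt u$ additively, so positivity then forces the density to be at least of order $\kappa$ wherever there is mass, and $\log u$ to be bounded in $H^1$. This is incompatible with a mean density far below $\kappa$. The proof uses the functional $\int\log u$, in the spirit of Nash \cite{Nash}.

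\begin{lemma}\label{lem:noncoercive}
Let $u$ be of class II, in the dilute case. Let $(g_s)_{s\le T}$ be deterministic, with $\|g_s\|_{C^2}\le A$ and $|g_s|\ge1/A$ on $\B_3$. If $a$ is small enough, depending on $d,\rho,r_0,A$, then
\[
\E\int_0^TD_s(g_s)\,ds\ge amT.
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails along a sequence of examples with $a\to0$. We fix $\eta,b\in(0,1/e)$, unrelated to the notation of Section~\ref{sec:apriori}. Terms $o(1)$ may depend on $\eta$ and $b$, but implicit constants do not. By \eqref{eq:dilute}, $M^{-2}=o(mT)$, and moreover $m\le a\kappa$. In this proof
\[
\av{y}=\frac2{mT}\E\int_{T/2}^T\int y,\qquad w=\chi\sqrt u,\qquad\tilde w=\Pi_{2M}w.
\]
By Lemma~\ref{lem:conf}, $\av{w^2}=1+o(1)$.

\emph{Step 1: smoothness.} Both terms in \eqref{eq:split} are nonnegative, and $(\sqrt u-h)^2\le u-h^2$. Together with the bound on the annulus in Lemma~\ref{lem:conf}, this gives $\av{|w-\chi^2h|^2}=o(1)$. Apply \eqref{eq:prod} to the product $\chi^2h=(hg)\cdot(\chi^2g/|g|^2)$. We get $\|\Pi_{2M}^\perp(\chi^2h)\|_2^2\lesssim D(g)+M^{-4}$, and therefore
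\begin{equation}\label{eq:band}
\av{|w-\tilde w|^2+|\chi^2h-\tilde w|^2}=o(1).
\end{equation}
Let $r=\eta^2/M$, and let $\psi$ be the periodization of the probability density proportional to $\exp(-\sqrt{1+|x/r|^2})$. Then $r|\nabla\psi|\le\psi$. Put $U=\psi*w^2$. By \eqref{eq:band} and Bernstein's inequality for $\tilde w^2$,
\begin{equation}\label{eq:U}
\av{|U-\tilde w^2|}\lesssim\eta^2+o(1).
\end{equation}
We claim that
\begin{equation}\label{eq:quartic}
\av{|\nabla U|^4/U^3}\lesssim(1+o(1))M^4.
\end{equation}
Let $\ell^2=a+\av{|w-\tilde w|^2}=o(1)$ and $\bar w=P_{\ell/M^2}w\ge0$. Splitting $w=\tilde w+(w-\tilde w)$, we find $\av{|\bar w-w|^2}\lesssim\ell^2$ and $\av{|\nabla^2\bar w|^2}\lesssim M^4$. Unless $w$ vanishes identically, $\bar w$ is positive, and
\[
\int\frac{|\nabla\bar w|^4}{\bar w^2}=\int\frac{\nabla\cdot(|\nabla\bar w|^2\nabla\bar w)}{\bar w}\lesssim\|\nabla^2\bar w\|_2\Big(\int\frac{|\nabla\bar w|^4}{\bar w^2}\Big)^{1/2};
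\]
this is an inequality of Lions and Villani \cite{LV}. For $\bar U=\psi*\bar w^2$, H\"older's inequality now gives
\[
\int\frac{|\nabla\bar U|^4}{\bar U^3}\le16\int\frac{|\nabla\bar w|^4}{\bar w^2}\lesssim\|\nabla^2\bar w\|_2^2.
\]
The function $(x,y)\mapsto|y|^4/x^3$ is Lipschitz on the cone $\{|y|\le x\}$, which contains $(U,r\nabla U)$ and $(\bar U,r\nabla\bar U)$. Replacing $\bar U$ by $U$ thus costs at most $Cr^{-4}\av{|w^2-\bar w^2|}=o(M^4)$. This proves \eqref{eq:quartic}.

\emph{Step 2: the logarithm.} For each $x$, the process $U(x)$ is a semimartingale with drift $\frac12\Delta U+e$ and quadratic variation density $S^2$, where
\[
e=\psi*\big(\tfrac12u\Delta\chi^2-\nabla\cdot(u\nabla\chi^2)\big),\qquad S^2=\frac1N\sum_k\big|\psi*\big(\nabla(\chi^2h\phi_k)-h\phi_k\nabla\chi^2\big)\big|^2.
\]
By Lemma~\ref{lem:conf}, $\av{|e|}=o(M)$. We compare $S$ with $\tilde S\ge0$, defined by
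\[
\tilde S^2=\frac1N\sum_k|\nabla(\tilde w\phi_k)|^2=\kappa|\nabla\tilde w|^2+\nu\tilde w^2.
\]
The functions $\tilde w\phi_k$ have degree at most $3M$, so
\[
\|S-\tilde S\|_2\lesssim\sqrt\kappa\big(\|h\nabla\chi^2\|_2+r^{-1}\|\chi^2h-\tilde w\|_2+\eta^2M\|\tilde w\|_2\big).
\]
Recall that $\nu\simeq\kappa M^2$. With \eqref{eq:band} and \eqref{eq:U} we obtain
\begin{equation}\label{eq:US}
U\le2S^2/\nu+y,\qquad y:=|U-\tilde w^2|+2|S-\tilde S|^2/\nu,\qquad\av{y}\lesssim\eta^2+o(1).
\end{equation}
Let $G=\log(1+U/(\eta\kappa))$, so that $0\le G\le U/(\eta\kappa)$. It\^o's formula for $\int G$ on $[T/2,T]$ gives
\[
\av{S^2/(U+\eta\kappa)^2}\le\av{|\nabla G|^2}+\frac C{\eta\kappa}\big(T^{-1}+\av{|e|}\big)=\av{|\nabla G|^2}+o(M^2/\kappa).
\]
Consider the finite numbers
\[
\alpha=\kappa^2\av{U/(U+\eta\kappa)^2},\qquad\alpha'=\kappa M^{-2}\av{|\nabla G|^2}.
\]
The last estimate and \eqref{eq:US} give $\alpha\lesssim\alpha'+1+o(1)$. On the other hand,
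\[
|\nabla G|^2\le\frac{\sqrt U}{U+\eta\kappa}\cdot\frac{|\nabla U|^2}{U^{3/2}},
\]
so \eqref{eq:quartic} and the Cauchy--Schwarz inequality give $\alpha'\lesssim(1+o(1))\sqrt\alpha$. Hence $\alpha+\alpha'\lesssim1$ for small $a$, with a constant that does not depend on $\eta$.

Let $F=\min\{1,G/\log(1/\eta)\}$. By considering the ranges $U\le\eta\kappa$, $\eta\kappa\le U\le\kappa$ and $U\ge\kappa$, we see that $\kappa F^2\lesssim U+\kappa^2U/(U+\eta\kappa)^2$. Where $U\ge\sqrt\eta\,\kappa$ we have $F\ge1/2$, and elsewhere $U\le4\eta\kappa^2U/(U+\eta\kappa)^2$. Therefore
\begin{equation}\label{eq:F}
\kappa\av{F^2}\lesssim1,\qquad\kappa\av{|\nabla F|^2}\lesssim\frac{M^2}{\log^2(1/\eta)},\qquad\av{UF}\ge\frac12-C\eta-o(1).
\end{equation}

\emph{Step 3: the second moment.} We have $\E u_s=P_su_0$, and for smooth $\zeta$
\[
\operatorname{Var}\langle u_s,\zeta\rangle\le\frac1N\int_0^s\langle P_\sigma u_0,|\nabla P_{s-\sigma}\zeta|^2\rangle\,d\sigma\le\frac1N\langle P_su_0,\zeta^2\rangle.
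\]
By \eqref{eq:dilute}, \eqref{eq:grid} and \eqref{eq:mT}, $P_su_0\lesssim m$ on $\B_3$ for $s\in[T/2,T]$. So $\|\E w_s^2\|_2\lesssim m$, and every Fourier coefficient of $w_s^2$ has variance $O(m/N)$. This gives
\begin{equation}\label{eq:flat}
\av{|\Pi_R(w^2)|^2}\lesssim m+(1+R)^d/N,\qquad R\ge0.
\end{equation}
Let $V$ be a de la Vall\'ee Poussin operator whose multiplier takes values in $[0,1]$, equals $1$ up to degree $4M$ and vanishes beyond degree $8M$. It is bounded on $L^1$ uniformly in $M$, and $V(\tilde w^2)=\tilde w^2$. By \eqref{eq:band} and \eqref{eq:U}, $\av{|U-V(w^2)|}\lesssim\eta^2+o(1)$. Splitting at frequency $bM$ and using \eqref{eq:F} and \eqref{eq:flat}, we get
\[
\av{F\,V(w^2)}=\av{F\,\Pi_{bM}V(w^2)}+\av{(\Pi_{bM}^\perp F)\,V(w^2)}\lesssim b^{d/2}+\frac1{b\log(1/\eta)}+o(1).
\]
With the last bound in \eqref{eq:F} we obtain, in the limit $a\to0$,
\[
\frac12\lesssim\eta+b^{d/2}+\frac1{b\log(1/\eta)}.
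\]
This is false if first $b$ and then $\eta$ is chosen small enough.
\end{proof}

\subsection{From the defect to the weak error}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By \eqref{eq:floor} and \eqref{eq:ic}, it suffices to prove the lower bounds for $-\Lambda$ in place of $\mathcal E$, and errors of order $N^{-2}$ can be ignored.

For (a) and (b) we first choose $x_0$ and $r_0$. For $\sigma\in[-1,1]$ consider the field
\[
\frac{P_r(e^{\sigma\varphi}\nabla\varphi)}{P_re^{\sigma\varphi}}.
\]
It is smooth in $(\sigma,r,x)$ for $r>0$. At $r=t$ it does not vanish identically for any $\sigma$, because $P_t$ is injective. By compactness, there are $c,r_0,a_0>0$ such that for every $\sigma$ the field has modulus at least $c$ on $[t-a_0,t]\times\B_3$, for a suitable center $x_0$. We take $\sigma=\theta/N$ and $a\le\min\{a_0,t/2\}$, and apply Lemma~\ref{lem:tilt} to $\theta\varphi$. By \eqref{eq:gradv}, the field $g$ of that lemma satisfies
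\begin{equation}\label{eq:glow}
|g_s|\ge c|\theta|\ \text{ on }\B_3,\qquad\|g_s\|_{C^2}\lesssim_{\varphi,t}|\theta|,\qquad s\le T.
\end{equation}
Since $C_1=1$, the defect is nonnegative at all times.

(a) By Lemma~\ref{lem:tilt},
\begin{equation}\label{eq:neg}
-\Lambda_t(\theta\varphi)=\frac1{2N}\E_2\int_0^tD_s(g_s)\,ds+\mathcal H.
\end{equation}
Write $J^2=h^2g/N+hj$ with $j=j'-(1-Q)(hg/N)$. Since $0\le Q\le1$ and $h^2\le u$, we have $\|(1-Q)(hg)\|_2^2\le D(g)$. Hence
\[
\E_2\int_0^t\|j_s\|_2^2\,ds\le\frac2{N^2}\E_2\int_0^tD_s(g_s)\,ds+\frac{4\mathcal H}N=-\frac4N\Lambda_t(\theta\varphi).
\]
If the right-hand side exceeds $mT$, then $-\Lambda_t(\theta\varphi)\ge NmT/4\ge\theta^2mT/(4N)$. Otherwise \eqref{eq:Jlow} holds under $\p_2$ with $A=\|\nabla\varphi\|_\infty$. Then Lemma~\ref{lem:lowdefect}, \eqref{eq:glow} and \eqref{eq:neg} give $-\Lambda_t(\theta\varphi)\gtrsim\theta^2mT/N$, provided that $a$ is small enough. We fix such an $a$ and use $mT\gtrsim_a\epsilon_*$.

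(b) Here $\theta=1$. We apply Lemma~\ref{lem:lowdefect} in the cluster case and Lemma~\ref{lem:noncoercive} in the dilute case, both under $\p$. For a small fixed $a$ they give $\E|\Xi|\gtrsim\epsilon_*/N$. The martingale defining $\p_1$ has quadratic variation $O(1/N)$. So $d\p_1/d\p$ has variance $O(1/N)$, and $\p(d\p_1/d\p<1/2)\lesssim1/N$. Since $-C/N\le\Xi\le0$, we conclude that
\[
-\Lambda_t(\varphi)\ge1-\E_1[e^\Xi]\gtrsim\E_1|\Xi|\ge\frac12\E|\Xi|-CN^{-2}\gtrsim\frac{\epsilon_*}N.
\]

(c) Take $x_0=0$ and $r_0=1/10$. Let $\varphi_0$ be smooth, supported in $\B_{5/2}$, and equal to $x_1$ on $\B_2$. We apply Lemma~\ref{lem:tilt} to $\varphi_0$ with terminal time $T$. By \eqref{eq:gradv}, $g=\nabla\varphi_0+o(1)$ uniformly, and $|g|\lesssim e^{-c/T}$ outside $\B_3$. The flux $J^1$ is of the form $hj$ with $\|j\|_2\lesssim1/N$, so \eqref{eq:Jlow} holds under $\p_1$. For a small fixed $a$, Lemma~\ref{lem:lowdefect} and \eqref{eq:mT} give $\E_1\int_0^TD_s(g_s)\,ds\ge mT/4$. As $|\Xi|\lesssim1/N$, we obtain
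\[
-\Lambda_T(\varphi_0)\ge-\E_1\Xi-CN^{-2}\ge\frac{mT}{8N}-CN^{-2}\gtrsim\frac{\epsilon_*}N.\qedhere
\]
\end{proof}

\end{document}
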